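\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The largest sum of sizes of non-empty cross-union families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frankl showed by Katona's Circle that $r$ non-empty cross-union families of $k$-subsets of $[n]$ have total size at most $r\binom{n-1}{k}$ if $\frac n{r-1}\le k\le\frac{r-1}rn$. We treat the missing range $\frac nr<k<\frac n{r-1}$. For every fixed $r\ge3$ and large $n$ we find the exact maximum for all these $k$. For unrestricted $r$ we obtain an asymptotically sharp bound. As consequences we answer a question of Cambie, Kim, Liu and Tran in the negative, and determine the threshold $s_0(\ell)$ in Frankl's conjecture exactly for all large $\ell$. It is asymptotic to $\ell/(2\log\ell)$.
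\end{abstract}

\section{Introduction}

Here is a warm-up problem. Take $r$ families of $k$-subsets of an $rk$-element set, and suppose that one cannot cover the ground set by picking a member from each. Then their total size is at most $(r-1)\binom{rk}k$. Indeed, in a random ordered partition into $k$-sets, some part is missing from its family. This paper is about what happens when the ground set is a little smaller, so that the sets are forced to overlap.

Let $[n]=\{1,\dots,n\}$. Families $\F_1,\dots,\F_r\subset\binom{[n]}k$ are \emph{cross-union} if $F_1\cup\dots\cup F_r\neq[n]$ whenever $F_i\in\F_i$ for all $i$. For $n\le rk$, Frankl and Tokushige \cite{FT} proved that $\prod|\F_i|\le\binom{n-1}k^r$. The corresponding inequality for the sum is
\begin{equation}\label{eq:star}
|\F_1|+\dots+|\F_r|\le r\binom{n-1}k .
\end{equation}

\begin{theorem}[Frankl {\cite[Theorem 10.2]{F1}}]\label{th:F}
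If $r\ge3$ and $\frac n{r-1}\le k\le\frac{r-1}rn$, then non-empty cross-union families satisfy \eqref{eq:star}.
\end{theorem}

For $k\ge(2n-1)/3$ the maximum was found by Gupta, Mogge, Piga and Sch\"ulke \cite{GMPS}. The warm-up settles $k=n/r$. For the range between $n/r$ and $n/(r-1)$ let us write
$$
r=s+1\ge3,\qquad n=sk+\ell,\qquad 1\le\ell<k,\qquad c=k-\ell .
$$
Let $M(n,k,s)$ be the largest total size of non-empty cross-union families $\F_0,\dots,\F_s\subset\binom{[n]}k$. Frankl \cite{F2} conjectured that \eqref{eq:star} holds for all $k$ once $s$ is large in terms of $\ell$. Let $s_0(\ell)$ be the least integer such that it holds whenever $s\ge s_0(\ell)$.

\begin{theorem}[Cambie, Kim, Liu and Tran \cite{CKLT}]\label{th:CKLT}
If $s\ge4\ell$, then $M(n,k,s)=(s+1)\binom{n-1}k$.
\end{theorem}

They also showed $s_0(\ell)=\Omega(\ell/\log\ell)$ and asked for the value of $s_0(\ell)$, or at least its order of magnitude. Moreover, they asked whether $M(n,k,s)$ is always at most the larger of $(s+1)\binom{n-1}k$ and $s\binom nk+1-\sum_{y\le c}B_y$, where
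$$
B_y=\binom ky\binom{n-k}{k-y}.
$$
The second value arises when one family is $\{[k]\}$ and only one of the others is incomplete. It turns out to be better to share the loss. Define
$$
y_0=\lfloor c/s\rfloor,\qquad B=\sum_{j=0}^cB_{\lfloor j/s\rfloor}.
$$

\begin{example}\label{ex:1}
Let $y_1,\dots,y_s$ be integers, as equal as possible, with sum $c+1$. Set $\F_0=\{[k]\}$ and $\F_i=\{F:|F\cap[k]|\ge y_i\}$. Members of $\F_1,\dots,\F_s$ cover at most $sk-c-1=n-k-1$ points outside $[k]$, so the families are cross-union. Their total size is $s\binom nk-B+1$.
\end{example}

For $(n,k,s)=(20,7,2)$ this gives $151609$, while the two values above are $151164$ and $141313$. So the answer to the question is negative.

\begin{example}\label{ex:2}
Suppose that $s$ divides $c+2$. Set $\F_0=\binom{[k+1]}k$ and $\F_i=\{F:|F\cap[k+1]|\ge y_0+1\}$ for $i\ge1$. These families are cross-union for the same reason. Their total size is $s\binom nk-B+k+1+\frac{s-2}{n-k}B_{y_0}$.
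\end{example}

Accordingly, put $b=k+1+\frac{s-2}{n-k}B_{y_0}$ if $s\mid c+2$, and $b=1$ otherwise. Our main result is the following.

\begin{theorem}\label{th:main}
For every $s\ge2$ there is $k_0(s)$ such that for all $k\ge k_0(s)$ and all $1\le\ell<k$,
\begin{equation}\label{eq:main}
M(n,k,s)=\max\left\{(s+1)\binom{n-1}k,\ s\binom nk-B+b\right\}.
\end{equation}
\end{theorem}

Together with Theorem \ref{th:F}, this decides \eqref{eq:star} for fixed $r$, large $n$ and every $k$ between $\frac nr$ and $\frac{r-1}rn$. The bound $k\ge\frac n{r-1}$ of that theorem can be lowered by a multiple of $\sqrt n$, and the multiple is explicit. Let $\Phi$ be the standard normal distribution function.

\begin{corollary}\label{cor}
Fix $s\ge2$ and $\eps>0$, and define $x_s$ by $\Phi(-x_s/\sqrt s)=s^{-2}$. For large $k$, inequality \eqref{eq:star} holds if $\ell\le(x_s-\eps)\sqrt k$, and it can fail whenever $(x_s+\eps)\sqrt k\le\ell<k$.
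\end{corollary}

The next two results allow $s$ to grow. All logarithms are natural.

\begin{theorem}\label{th:unif}
There are absolute constants $C$ and $k_0$ such that for $k\ge k_0$, $s\ge2$ and $1\le\ell<k$,
\begin{equation}\label{eq:unif}
M(n,k,s)\le\max\left\{(s+1)\binom{n-1}k,\ s\binom nk-\Big(1-\frac C{\log k}\Big)B\right\}.
\end{equation}
If moreover $s\mid c+1$ and $\ell\ge\sqrt k\log^5k$, then \eqref{eq:main} holds.
\end{theorem}

\begin{theorem}\label{th:s0}
For large $\ell$, the number $s_0(\ell)-1$ is the largest $s$ for which
\begin{equation}\label{eq:s0}
s\binom{n-k}k-1<\frac{s-1}n\binom nk,\qquad\text{where }k=\ell+s-1,\ n=sk+\ell .
\end{equation}
In particular, $s_0(\ell)=(1+o(1))\,\ell/(2\log\ell)$.
\end{theorem}

The reduction in Section \ref{sec:2} follows \cite{F2} and \cite{CKLT}. The main new tool is a system of random chains that takes the place of Katona's Circle (Section \ref{sec:3}). To pass from approximate to exact results we use Fourier analysis, an approach to stability in intersection problems that goes back to Friedgut \cite{Fr}.

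\section{The first reductions}\label{sec:2}

Throughout, $k$ is large. Implied constants are absolute unless $s$ is said to be fixed. The letter $\delta$ stands for any quantity that is $O(k^{-C})$ for every $C$.

Let $\mu$ be the uniform measure on $\binom{[n]}k$. Take optimal families $\G_0,\dots,\G_s$, with $\G_0$ the smallest. We may assume that they are \emph{shifted}, that is, closed under replacing an element by a smaller one \cite{F87}. In particular $[k]\in\G_0$. Put
$$
\mu_0=\mu(\G_0),\qquad\Delta=\sum_{i=1}^s\big(1-\mu(\G_i)\big),\qquad\beta=B\Big/\binom nk .
$$
Then $M(n,k,s)=(s-\Delta+\mu_0)\binom nk$, while $(s+1)\binom{n-1}k=(s-\frac cn)\binom nk$. There is nothing to prove unless the former is larger. By Example \ref{ex:1}, we may therefore assume until the end of Section \ref{sec:7} that
\begin{equation}\label{eq:stand}
\Delta-\mu_0<c/n\quad\text{and}\quad\Delta-\mu_0<\beta .
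\end{equation}

For a random $k$-set $F$, the variable $|F\cap[k]|$ is hypergeometric with probabilities $w_y=B_y/\binom nk$ and mean $\lambda=k^2/n$. Let $W(y)=w_0+\dots+w_y$, and put
$$
\omega=w_{y_0},\qquad\tau=k-y_0,\qquad f=c+1-sy_0\in[s].
$$
From $k/s-\ell/s^2\le\lambda\le k/s$ we get $\ell/(2s)\le\lambda-y_0<\ell/s+1$. Also
\begin{equation}\label{eq:ratio}
\rho_y:=\frac{w_y}{w_{y-1}}=\frac{(k-y+1)^2}{y(n-2k+y)},\qquad\rho_y\ge\frac\lambda y\ge e^{1-y/\lambda}\quad\text{for }1\le y\le\lambda .
\end{equation}
Indeed, the numerator exceeds the denominator by $(k+1)^2-y(n+2)\ge(n+2)(\lambda-y)$, and the denominator is at most $y(n+2)$. Consequently
$$
\beta=sW(y_0-1)+f\omega,\qquad W(y_0)\le\beta\le(c+1)\omega .
$$
A hypergeometric variable is a sum of independent indicators \cite{VM}, so it has a median at most the ceiling of its mean \cite{JS}. The Chernoff and Bernstein bounds apply to sampling without replacement \cite{Ho}. Thus
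\begin{equation}\label{eq:tails}
W(\lceil\lambda\rceil)\ge\tfrac12,\qquad W(y_0)\le\exp\big(-\ell^2/(8sk)\big).
\end{equation}

Let $T=[n]\setminus[k]$ and $a=|T|=s\tau-f+1$. For $i\ge1$ define $\D_i=\{G\cap T:G\in\G_i\}$. These families are shifted and closed under taking subsets. Since $[k]\in\G_0$, they are cross-union on $T$. The $(k-y)$-subsets of $T$ form \emph{level} $y$. Let $u_i(y)$ be the proportion of level $y$ that is missing from $\D_i$. It is non-increasing in $y$, and
\begin{equation}\label{eq:levels}
\Delta\ge\sum_{i=1}^s\sum_yw_yu_i(y).
\end{equation}

\begin{lemma}\label{lem:red}
{\rm(i)} $\mu_0\le\Delta^{k/\ell}$, $\Delta<k/n<1/s$ and $\Delta<2k\omega$.

{\rm(ii)} $W(y_0)\le\Delta$ and $n<2k^2$.

{\rm(iii)} If $\ell\ge\sqrt k$, then $s\le\ell/10$. If $s\ge3$ is fixed, then $\ell=\Omega(\sqrt k)$.
\end{lemma}

\begin{proof}
(i) The argument is from \cite{CKLT}. Put $P_j(x)=\binom xj/\binom nj$. By \cite{FT}, $\mu_0=P_k(x)$ for a real $x\in[k,n-1]$. By Lov\'asz's form of the Kruskal--Katona Theorem \cite{L}, the $\ell$-shadow of $\G_0$ has density at least $P_\ell(x)$. A random partition of $[n]$ into an $\ell$-set and $s$ sets of size $k$ now gives $\Delta\ge P_\ell(x)\ge\mu_0^{\ell/k}$.

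Suppose that $P_k(x)\ge\frac\ell kP_\ell(x)$. The ratio $P_k/P_\ell$ increases and $(\log P_k)'\ge\frac k\ell(\log P_\ell)'$, so $P_\ell-P_k$ is non-increasing on $[x,n-1]$. Its value at $n-1$ is $c/n$, contradicting \eqref{eq:stand}. Hence $\mu_0<\frac\ell k\Delta$, that is, $\Delta<\frac kc(\Delta-\mu_0)$. Now use \eqref{eq:stand} again.

(ii) Permuting at random a cover of $T$ by $s$ sets of size $\tau$ gives $\sum_iu_i(y_0)\ge1$. So $\Delta\ge W(y_0)$ by \eqref{eq:levels}. In particular $1-k^2/n\le w_0<1/2$.

(iii) If $s>\ell/10\ge\sqrt k/10$, then $\lambda<y_0+11$ and $\rho_y\le2\lambda/y\le22$ for $y>y_0$. By \eqref{eq:tails}, $W(y_0)\ge23^{-11}/2>1/s$, a contradiction. If $s\ge3$ is fixed, then $W(\lceil\lambda\rceil)-W(y_0)\ge1/6$ while all $w_y$ are $O(k^{-1/2})$. Hence $\lambda-y_0=\Omega(\sqrt k)$.
\end{proof}

\section{A substitute for Katona's Circle}\label{sec:3}

We would like $s$ uniformly random chains in $T$ such that any choice of one set from each, of total size at least $|T|$, covers $T$. Shiftedness lets us settle for less: it is enough that the repeated elements be larger than the uncovered ones. We arrange this at the price of a slight bias, which we estimate first.

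Let $K=\lceil\log^6k\rceil$. Split an interval $X$ with $k\le|X|\le2k^2$ into consecutive \emph{zones} $Z_1<\dots<Z_K$ whose sizes $N_p$ differ by at most one.

\begin{lemma}\label{lem:pert}
Let $k/3\le t\le\min\{2k,0.6|X|\}$ and $h\le2\sqrt k\log k$. Let $(h_1,\dots,h_K)$ be a random vector of non-negative integers with sum $h$ that always satisfies $\sum_p|h_p-h/K|\le Q$, where $Q\le\min\{2h,k^{0.4}+2h/K\}$. Put $v_p=\E h_p-h/K$.

Independently, take a uniformly random $t$-set $A\subset X$. Form $A'$ by deleting $h_p$ random elements of $A\cap Z_p$ for every $p$, or by adding $h_p$ random elements of $Z_p\setminus A$ for every $p$. This is impossible with probability only $\delta$. Every family $\A$ of density $\pi$ among the sets of size $t\mp h$ satisfies
\begin{equation}\label{eq:marg}
e^{-\eta}\pi-\delta\le\Pr(A'\in\A)\le e^\eta\pi+\delta,
\end{equation}
where $\eta$ may be taken to be either of
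\begin{equation}\label{eq:eta}
O\Big(\frac{Q\log^4k}{\sqrt k}+\frac{h\log^8k}k\Big),\qquad O\Big(\frac{\|v\|_2\log^{3.6}k}{\sqrt k}+\frac{(Q^2+h)\log^8k}k\Big).
\end{equation}
\end{lemma}

\begin{proof}
We treat deletion; addition is the same with the opposite sign. For a $(t-h)$-set $S$ put $z_p=|S\cap Z_p|$. Let $\bar z=(t-h)/K$ and $R=\sqrt{k/K}\log k$. Call $S$ \emph{typical} if $|z_p-\bar z|\le R$ for all $p$. Since $Q=o(R)$, Chernoff's bound shows that a uniform $S$ is typical with probability $1-\delta$, and that $A'$ is defined and typical with probability $1-\delta$.

Condition on the vector. Then $\Pr(A'=S)$ is proportional to
$$
\prod_p\binom{N_p-z_p}{h_p}\Big/\binom{z_p+h_p}{h_p}.
$$
In the typical range the logarithm of the $p$th factor has derivative $-h_p(\kappa+O(R/\bar z^2))$ in $z_p$, where $\kappa=1/\bar z+1/(|X|/K-\bar z)=O(K/k)$. As $\sum_p(z_p-\bar z)=0$, the logarithm of the product is a constant plus $\Psi(S)+O(h\log^8k/k)$, where
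$$
\Psi(S)=-\kappa\sum_p(h_p-h/K)(z_p-\bar z)=O(Q\log^4k/\sqrt k)=o(1).
$$
Normalizing gives \eqref{eq:marg} with the first value of $\eta$.

For uniform $S$ we have $\E\Psi=O(QK/k)$. So on typical sets the ratio of $\Pr(A'=S)$ to the uniform probability is $1+\Psi(S)+O((Q^2+h)\log^8k/k)$. Averaging over the vector replaces $\Psi(S)$ by $-\kappa\sum_pv_p(z_p-\bar z)$. By Bernstein's inequality, this is $O(\|v\|_2\sqrt{K/k}\log^{0.6}k)$ outside a family of density $\delta$. On the typical members of that family the ratio is bounded. This gives the second value.
\end{proof}

Let $L=\lfloor\sqrt k\log k\rfloor$.

\begin{proposition}\label{prop:chains}
There are random sets $A_i(y)$ on level $y$, for $i\in[s]$, $y\ge0$ and $|y-y_0|\le L$, defined outside an event of probability $\delta$, with $A_i(y+1)\subset A_i(y)$ and the following properties.

{\rm(a)} If $y_1+\dots+y_s\le c$, then $A_i(y_i)\notin\D_i$ for some $i$. The same holds after any permutation of the families.

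{\rm(b)} $A_i(y)$ satisfies \eqref{eq:marg} with $\eta=\eta(y)=\min\{\eps(|y-y_0|+1),\,C/\log k\}$. Here $C$ is a constant and $\eps=C\log^4k/\sqrt k$. If $s$ is fixed, one can achieve $\eps=o(1/\sqrt k)$.

{\rm(c)} If $f<s$, then $A_1(y_0)$ and $A_2(y_0)$ are a uniformly random disjoint pair. Given their union and the other chains, they split the union uniformly.
\end{proposition}

\begin{proof}
Let $y_i^\circ=y_0$ for $i\le s-f+1$ and $y_i^\circ=y_0+1$ otherwise, so that $\sum y_i^\circ=c$. Partition $T$ at random into sets $A_i(y_i^\circ)$ of sizes $k-y_i^\circ$. Split $T$ into zones and choose $J\in[K-1]$ uniformly. In general take $D=0$. For the version with fixed $s$, choose $D$ uniformly among the powers of two in $[K^2,k^{0.3}]$. The same $J$ and $D$ serve all chains.

Starting from $A_i(y_i^\circ)$, we obtain the smaller sets by deleting random elements one at a time, and the larger sets by adding them. The zones are visited in three phases:
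\begin{center}
\begin{tabular}{lll}
&deleting&adding\\
first $D$ steps&$Z_J$&$Z_{J+1}$\\
next $sD$ steps, cyclically&$Z_1,Z_2,\dots,Z_J$&$Z_K,Z_{K-1},\dots,Z_{J+1}$\\
afterwards, cyclically&$Z_1,Z_2,\dots,Z_{K-1}$&$Z_K,Z_{K-1},\dots,Z_2$
\end{tabular}
\end{center}
Property (c) is clear.

Let us prove (a). Suppose that $\sum y_i\le c$ and $A_i(y_i)\in\D_i$ for all $i$. In passing from the $y_i^\circ$ to the $y_i$ there are $H^-$ deletions and $H^+\ge H^-$ additions. Fix $p\in[K-1]$ and put $\alpha=(K-p)/(K-1)$. Call a deletion \emph{high} if its zone has index at least $p$, and an addition \emph{high} if the index is at least $p+1$. In any initial segment of the second or third phase, the proportion of high steps is at most $\alpha$ for deletions and at least $\alpha$ for additions. We claim that there are at least as many high additions as high deletions.

If $p\le J$, all additions of the first two phases are high. So the claim is clear unless some chain reaches the third phase of adding. In that case there are at least $\alpha H^++(1-\alpha)sD$ high additions and at most $\alpha H^-+(1-\alpha)sD$ high deletions.

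If $p>J$, no deletion of the first two phases is high. So the claim is clear unless some chain reaches the third phase of deleting. In that case there are at most $\alpha(H^--sD)$ high deletions and at least $\alpha(H^+-sD)$ high additions.

By Hall's theorem, we can match the deleted elements to distinct additions of larger elements. Replace each matched added element by its partner, and discard the other added elements. The sets stay in their families and now partition $T$, a contradiction.

For (b) apply Lemma \ref{lem:pert} with $h=|y-y_i^\circ|\le|y-y_0|+1$ and
$$
Q=\min\{2h,\ 2(s+1)D+K+2h/K\}.
$$
The first bound in \eqref{eq:eta} is both $O(1/\log k)$ and $O(h\log^4k/\sqrt k)$.

Now let $s$ be fixed. By symmetry consider deletions. There are $\Theta(\log k)$ choices for $D$, so the expected number of steps in the second phase is at most $O(1/\log k)\sum_{D<h}sD=O(h/\log k)$. Averaged over $J$, each zone receives an $O(\log K/K)$ share of them. The other two phases treat $Z_1,\dots,Z_{K-1}$ equally. Rounding errors are $O(1)$ per zone and occur only when $h>K^2$. Hence $|v_K|=h/K$, and $v_p=O(h\log K/(K\log k))$ for $p<K$. Also $Q^2=O(hk^{0.3}+h^2/K^2)$. The second bound in \eqref{eq:eta} is therefore $O(h\log K/(\sqrt k\log^{0.4}k))=o(h/\sqrt k)$.
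\end{proof}

\section{The smallest family is negligible}

\begin{lemma}\label{lem:small}
$\mu_0=\delta\omega$. Consequently $\Delta\le\beta+\delta\omega$.
\end{lemma}

\begin{proof}
If $\ell<k^{0.99}$, Lemma \ref{lem:red}(i) gives $\mu_0\le2^{-c/\ell}\Delta=\delta\omega$. So let $\ell\ge k^{0.99}$, whence $s\le k/10$. Put
$$
j=\min\{s\lceil k^{0.2}\rceil,\lfloor0.7k\rfloor\}\ge s,\qquad m=k-j,
$$
and split $X=[n]\setminus[m]$ into zones. Note that $|Z_1|\ge j$ and $y_0\le m$. We claim that $\G_0$ does not contain the union of $[m]$ with the last $j$ elements of $Z_1$.

Suppose that it does. Then the union of $[m]$ with any $j$ or fewer elements of $Z_1$ lies in a member of $\G_0$. Partition $X$ at random into $s$ nearly equal parts. Reduce each part to size $\tau$ by deleting random elements of $Z_1$. This removes at most $k^{0.2}+2$ elements from each part and $j-f+1\le j$ in total. Add $y_0$ random elements of $[m]$ to each part. One of the resulting $k$-sets is missing from its family.

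By Lemma \ref{lem:pert}, the proportions of sets missing from $\G_1,\dots,\G_s$ among those with $|F\cap[m]|=y_0$ add up to at least $1/2$. By shiftedness the same holds for smaller intersections. Thus $\Delta\ge V(m)/2$, where $V(x)=\mu\{F:|F\cap[x]|\le y_0\}$.

Now $V$ is the tail of the distribution of the $(y_0+1)$st element of $F$. That distribution is proportional to $\binom{x-1}{y_0}\binom{n-x}{k-y_0-1}$, so it is log-concave, and hence so is $V$. As $V(0)=1$, we get $V(m)\ge W(y_0)^{m/k}$. Lemma \ref{lem:red}(i) now yields
$$
W(y_0)^{-j/k}\le4k\qquad\text{and}\qquad W(y_0)^{-m/k}\ge s/2 .
$$
If $j=s\lceil k^{0.2}\rceil$, the first inequality contradicts \eqref{eq:tails}, which gives $W(y_0)^{-j/k}\ge\exp(k^{0.18}/8)$. Otherwise $s=\Omega(k^{0.8})$, and the two inequalities give $(s/2)^{j/m}\le4k$ with $j/m>2$. This is also false, and the claim follows.

By shiftedness, every member of $\G_0$ has at least $m\ge0.3k$ elements in $[N]$, where $N=\max Z_1\le k+n/K+1$. If $s\ge10^4$, then $\mu_0\le2^k(N/n)^{0.3k}\le e^{-k}$, while $\omega\ge w_0\ge e^{-k/2}$. If $s<10^4$, then $j$ and $N-k$ are $o(k)$, so $|\G_0|=e^{o(k)}$. On the other hand, $B_{y_0}\ge\binom{2\tau-1}\tau\ge2^{k/2-1}$.
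\end{proof}

\section{Three families}\label{sec:5}

For $s=2$ complementation within $T$ does the job of the chains.

\begin{proof}[Proof of \eqref{eq:main} for $s=2$]
Fix any $F_0\in\G_0$. Among the $k$-sets meeting $F_0$ in $y$ elements, let $u(y)$ be the proportion missing from $\G_1$ plus the proportion missing from $\G_2$. The complement of $F_0$ has $(k-y)+(k-c+y)$ elements. Splitting it at random, and completing the parts at random from $F_0$, gives $u(y)+u(c-y)\ge2$ for $0\le y\le c$.

We have $w_y/w_{c-y}=\binom ky/\binom k{c-y}\ge1+1/k$ for $c/2<y\le c$. Pairing the terms of $\Delta=\sum w_yu(y)$ yields
$$
\Delta\ge\beta+w_{y_0+1}u(y_0+1)/(k+1).
$$
As $w_{y_0+1}\ge\omega/8$, Lemma \ref{lem:small} gives $u(y_0+1)=\delta$. Since $\Delta\ge\beta$, it remains to show that $|\G_0|\le b$.

Let $c$ be odd and $|\G_0|>1$. Then $[k-1]\cup\{k+1\}\in\G_0$. Split $T\setminus\{k+1\}$ into random halves. Complete them to $k$-sets $F_1,F_2$ by adding $y_0+1$ random elements of $[k]$, subject to $k\in F_1$. Each $F_i$ is uniform on a proportion $k^{-O(1)}$ of the sets meeting $[k]$ in $y_0+1$ elements. So with probability $1-\delta$ both lie in their families, and $[n]$ is covered, a contradiction.

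Let $c$ be even and $\G_0\not\subset\binom{[k+1]}k$. Then $[k-1]\cup\{k+i\}\in\G_0$ for $i=1,2$. Split $T$ into random halves, the $i$th containing $k+i$. Complete them to $F_1,F_2$ by adding $y_0$ random elements of $[k-1]$. Now $F_i$ is uniform on a proportion $k^{-O(1)}$ of the sets meeting $[k-1]\cup\{k+i\}$ in $y_0+1$ elements. Again both lie in their families with probability $1-\delta$. Together with $[k]$ they cover $[n]$, a contradiction.
\end{proof}

Since $b\le k+1=o(B/\log k)$, this also proves Theorem \ref{th:unif} for $s=2$. From now on $s\ge3$.

\section{The asymptotic bound}\label{sec:6}

Let $y_*$ be the least $y$ with $W(y)\ge\min\{10\beta,1/2\}$. By Lemma \ref{lem:red} and \eqref{eq:tails}, $y_0<y_*\le\lceil\lambda\rceil$. As $\rho_y\le k^2$, we have $W(y_*)\le k^{O(1)}\omega$. By \eqref{eq:ratio}, over any $L$ consecutive steps below $\lambda$ the weight $w_y$ grows by a factor of at least $\exp(L(L-1)/(2k))$. Hence
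$$
y_*\le y_0+L\qquad\text{and}\qquad W(y_0-L)=\delta\omega .
$$

Let $I$ be the set of integers from $\max\{0,y_0-L\}$ to $y_*$. Define $Y_i$ as the least $y\in I$ with $A_i(y)\in\D_i$. Put $Y_i=y_*+1$ if there is no such $y$, or if the chains are undefined. Proposition \ref{prop:chains}(a) says that
\begin{equation}\label{eq:dich}
\text{either some }Y_i=y_*+1,\quad\text{or}\quad Y_1+\dots+Y_s\ge c+1 .
\end{equation}
By (b), for $y\in I$,
\begin{equation}\label{eq:compare}
u_i(y)\ge e^{-\eta(y)}\Pr(Y_i>y)-\delta,\qquad1-u_i(y)\le e^{\eta(y)}\Pr(Y_i\le y)+\delta .
\end{equation}

\begin{proof}[Proof of \eqref{eq:unif}]
From \eqref{eq:levels} and \eqref{eq:compare},
$$
\Delta\ge\big(1-O(1/\log k)\big)\,\E\sum_iW(Y_i-1)-\delta\omega .
$$
If some $Y_i=y_*+1$, the sum is at least $\min\{10\beta,1/2\}$. Otherwise it consists of at least $c+1$ terms $w_y$ with $y<\lambda$, each $y$ occurring at most $s$ times. As $w_y$ increases in this range, the sum is at least $\beta$. Since $\Delta<1/3$, we conclude that $\Delta\ge(1-O(1/\log k))\beta$. Now apply Lemma \ref{lem:small}.
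\end{proof}

In particular $\beta\le1/3+o(1)$. The error above can be charged to the deviation from Example \ref{ex:1}. Call an outcome \emph{regular} if all $Y_i$ lie in $\{y_0,y_0+1\}$ and their sum is $c+1$. Let $d=\min\{f,s-f\}$ and $\gamma=\ell/(5k)$.

\begin{proposition}\label{prop:fine}
Suppose that $s$ is fixed or $\ell\ge\sqrt k\log^5k$. Then $\eps=o(\gamma)$ and
\begin{equation}\label{eq:fine}
\Delta\ge\beta-2\eps d\omega+\tfrac13\gamma\omega\Pr(\text{\rm not regular})-\delta\omega .
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{lem:red}(iii) gives $\eps=o(\gamma)$ and $s\le\ell/10$. Hence $\lambda-y_0-1\ge0.4\ell/s\ge2\gamma\lambda$. Multiplying the inequalities \eqref{eq:ratio}, we get
\begin{equation}\label{eq:growth}
w_y\ge\omega e^{\gamma(y-y_0)}\quad(y_0\le y<\lambda),\qquad w_y\le\omega e^{-\gamma(y_0-y)}\quad(y\le y_0).
\end{equation}
Choose $q\in\{y_0,y_0+1\}$ with $|c+1-sq|=d$. Then
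$$
\beta=sW(q-1)+(c+1-sq)\omega,\qquad sW(q-1)\le2\beta .
$$
Put $w_y'=e^{-\eta(y)}w_y$ for $y\ge q$ and $w_y'=e^{\eta(y)}w_y$ for $y<q$. By \eqref{eq:levels} and \eqref{eq:compare}, $\Delta\ge\E\Gamma-\delta\omega$, where
$$
\Gamma=sW(q-1)+\sum_i\Big(\sum_{q\le y<Y_i}w_y'-\sum_{Y_i\le y<q}w_y'\Big).
$$

If some $Y_i=y_*+1$, then $\Gamma\ge(1-o(1))W(y_*)-o(\beta)\ge1.4\beta\ge\beta+\gamma\omega$.

Otherwise write $\omega'=w'_{y_0}=e^{\pm\eps}\omega$. By \eqref{eq:growth}, $w_y'\ge(1+\gamma/2)\omega'$ for $y_0<y<y_*$, and $w_y'\le(1-\gamma/2)\omega'$ for $y<y_0$. So the $i$th bracket is at least $(Y_i-q)\omega'$, with a surplus of $\gamma\omega'/2$ if $Y_i\notin\{y_0,y_0+1\}$. By \eqref{eq:dich},
$$
\Gamma\ge sW(q-1)+(c+1-sq)\omega'\ge\beta-2\eps d\omega,
$$
with a surplus of at least $\gamma\omega'/2$ if the outcome is not regular.
\end{proof}

\section{The exact bound}\label{sec:7}

In this section either $s\ge3$ is fixed, or $f=s\ge3$ and $\ell\ge\sqrt k\log^5k$. By \eqref{eq:fine} and Lemma \ref{lem:small},
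\begin{equation}\label{eq:reg}
\Pr(\text{not regular})\le6\eps d/\gamma+\delta .
\end{equation}
This is $o(1)$ in the first case and $\delta$ in the second.

Let us recall three facts about functions on the $t$-subsets of an $N$-set, $t\le N/2$. Such a function has an orthogonal decomposition $g=\sum_\nu g_\nu$ by degree (see \cite{Fi2}). We write $(x)_\nu$ for the falling factorial.

(F1) Averaging over the $t$-subsets of a $t'$-set preserves degrees and multiplies $\|g_\nu\|_2^2$ by $\frac{(t)_\nu(N-t')_\nu}{(t')_\nu(N-t)_\nu}$. Hence, for a random disjoint pair of sets of sizes $t,t'\le N/2$,
$$
\E\,g(A)g'(A')\le\sum_\nu\sigma_\nu\|g_\nu\|_2\|g'_\nu\|_2,\qquad\sigma_\nu^2=\frac{(t)_\nu(t')_\nu}{(N-t)_\nu(N-t')_\nu}.
$$
If $t=t'$, then $\E\,g(A)g(A')=\sum_\nu(-1)^\nu\sigma_\nu\|g_\nu\|_2^2$.

(F2) (Lee and Yau \cite{LY}; see \cite[Section 6]{Fi2}.) There is an absolute $c_0>0$ such that $\sum_\nu e^{-x\nu}\|g_\nu\|_2^2\le\|g\|_p^2$ for all $x\ge0$, where $p=1+\exp(-c_0x/\log(N/t))$.

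(F3) (Filmus \cite{Fi1}.) Let $t/N$ be bounded away from $0$. If $g$ is $\{0,1\}$-valued and $\sum_{\nu\ge2}\|g_\nu\|_2^2=o(1)$, then $g$ agrees on a proportion $1-o(1)$ of the sets with $0$, $1$, $\mathbf1_{x\in A}$ or $\mathbf1_{x\notin A}$ for some $x$.

We compare the $\D_i$ with three \emph{models} $\C_i=\{A\subset T:\|A\|\le t_i\}$.
\begin{itemize}
\item[(I)] $\|A\|=|A|$, with $t_i=\tau-1$ for $f$ indices and $t_i=\tau$ for the others.
\item[(II)] $f=s-1$, $\|A\|=|A|-\mathbf1_{k+1\in A}$, and all $t_i=\tau-1$.
\item[(III)] $f=1$, $\|A\|=|A|+\mathbf1_{n\in A}$, and all $t_i=\tau$.
\end{itemize}
In each model $\sum t_i=\|T\|-1$, so the $\C_i$ are cross-union on $T$. They contain all levels above $y_0$ and nothing below $y_0$. For a family $\A\subset2^T$ write $\widehat\A=\{F\in\binom{[n]}k:F\cap T\in\A\}$, and put $\beta(\C)=\sum_i(1-\mu(\widehat\C_i))$. Models (I) and (II) are Examples \ref{ex:1} and \ref{ex:2}. In (I) and (III) we have $\beta(\C)=\beta$, and in (II) we have $\beta(\C)=\beta-(s-2)\omega/a$.

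\begin{lemma}\label{lem:close}
Let $C$ be a constant. For large $k$ there is a model such that every $\D_i\setminus\C_i$ has density at most $s^{-C}$ on every level.
\end{lemma}

\begin{proof}
If $f=s$, then \eqref{eq:reg} gives $\Pr(Y_i\le y_0)=\delta$. So $1-u_i(y)=\delta$ for $y=y_0$, and thus for all $y\le y_0$. Model (I) works.

Now let $s$ be fixed and $f<s$. In the same way $1-u_i(y)=o(1)$ for $y<y_0$, so only level $y_0$ matters. On this level let $g^i$ be the indicator of not belonging to $\D_i$. Write $A_j=A_j(y_0)$. We may apply \eqref{eq:reg} with the families in any order. So with probability $1-o(1)$,
\begin{equation}\label{eq:exactf}
\sum_jg^{\varphi(j)}(A_j)=f\quad\text{for every permutation }\varphi\text{ of }[s].
\end{equation}
In particular $\sum_i\E g^i=f+o(1)$.

Exchanging $\varphi(1)$ and $\varphi(2)$ shows that each difference $g^i-g^{i'}$ takes the same value on $A_1$ and $A_2$ with probability $1-o(1)$. For this pair $\sigma_\nu\le0.51^\nu$, so by (F1) the difference has variance $o(1)$. If some difference is close to $\pm1$, then all $g^i$ are close to constants. Exactly $f$ of these constants are $1$, and we have model (I).

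Otherwise all $g^i$ are close to one function $g$. By \eqref{eq:exactf} and Proposition \ref{prop:chains}(c), the expected conditional variance of $g(A_1)+g(A_2)$, given $A_1\cup A_2$, is $o(1)$. By (F1) it equals
$$
\sum_\nu\Big(2+2(-1)^\nu\sigma_\nu-4\,\frac{(\tau)_\nu(a-2\tau)_\nu}{(2\tau)_\nu(a-\tau)_\nu}\Big)\|g_\nu\|_2^2 .
$$
The coefficients vanish for $\nu\le1$. They are at least $1$ for $\nu\ge2$, since the fraction is at most $2^{-\nu}$. So (F3) applies.

As $\E g=f/s+o(1)$, either $f=1$ and $g$ is close to $\mathbf1_{x\in A}$, or $f=s-1$ and $g$ is close to $\mathbf1_{x\notin A}$. By shiftedness, $\E(g^1\mid x\in A)$ is largest for $x=n$, and $\E(g^1\mid x\notin A)$ is largest for $x=k+1$. So we may take these values of $x$, and we have model (III) or (II).
\end{proof}

\begin{lemma}\label{lem:sse}
There is an absolute $\theta\in(0,1/2)$ with the following property. Suppose that $N/(4s)\le t,t'\le N/2$ and $tt'\le s^{-1/2}(N-t)(N-t')$. If families $\A,\A'$ of $t$-sets and $t'$-sets have densities $\pi,\pi'$, then a random disjoint pair lies in $\A\times\A'$ with probability at most $(\pi\pi')^{1/2+\theta}$.
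\end{lemma}

\begin{proof}
Here $\sigma_\nu\le s^{-\nu/4}$. Apply (F1), the Cauchy--Schwarz inequality, and (F2) with $x=\frac14\log s$. The exponent $p$ is bounded away from $2$, because $\log s/\log(4s)$ is bounded away from $0$.
\end{proof}

Next we show that near a model, every gain is outweighed by a loss.

\begin{lemma}\label{lem:local}
If $C$ in Lemma \ref{lem:close} is a sufficiently large absolute constant, then
$$
\sum_i\mu\big(\widehat\D_i\setminus\widehat\C_i\big)\le\frac12\sum_i\mu\big(\widehat\C_i\setminus\widehat\D_i\big).
$$
\end{lemma}

\begin{proof}
Let $x=k+1$ in model (II) and $x=n$ otherwise. Split every level into two \emph{classes}, according to whether $x\in A$. Fix $i$ and a class $\K$ outside $\C_i$, on level $y\ge0$. Its members have $\|A\|=t_i+m$ with $m\ge1$. Let $\pi$ be the density of $\D_i$ in $\K$.

Write $m-1=\sum_{j\ne i}m_j$ with non-negative integers $m_j$ as equal as possible. For $j\neq i$ choose a class $\K_j\subset\C_j$ with $\|A\|=t_j-m_j$, so that exactly one of the $s$ classes consists of sets containing $x$. The $s$ set sizes add up to $|T|$. Inspecting the three models, we see that the level $y_j$ of $\K_j$ satisfies
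$$
y\le y_0+1-m,\qquad y_0\le y_j\le y_0+m\le2y_0+1-y .
$$
In particular all the sets have size at least $k/3-1$, so each of these classes makes up at least $1/(4s)$ of its level. Thus $\pi\le4s^{1-C}$.

Let us check that $w_{y_j}\ge w_y$. For $0\le z\le y_0$, formula \eqref{eq:ratio} gives
$$
\rho_{y_0+1-z}\,\rho_{y_0+1+z}\ge\rho_{y_0+1}^2\,\frac{(1-z^2/\tau^2)^2}{1-z^2/(y_0+1)^2}\ge1,
$$
because $\tau^2\ge2(y_0+1)^2$ and $y_0+1<\lambda$. In $w_{y_j}/w_y=\rho_{y+1}\cdots\rho_{y_j}$, every factor with index above $y_0+1$ can be paired in this way. The remaining factors are at least $1$.

Take a random partition of $T$ with parts in $\K$ and the $\K_j$. Whenever the first part is in $\D_i$, some other part is missing from its family. Let $\pi_j$ be the density of the sets missing from $\D_j$ in $\K_j$, and choose $j$ with $\pi_j$ maximal. Apply Lemma \ref{lem:sse} on $T\setminus\{x\}$, with $t\le k$ and $t'\le\tau$. This is allowed, since
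$$
\frac t{N-t}\cdot\frac{t'}{N-t'}\le\frac{1+o(1)}{(s-2)(s-1)}\le s^{-1/2}.
$$
We get $\pi\le s(\pi\pi_j)^{1/2+\theta}$. For large $C$ this implies $\pi_j\ge s^{10}\pi$. Therefore
$$
\mu\big(\widehat\K_j\setminus\widehat\D_j\big)\ge\tfrac14s^9\,\mu\big(\widehat\K\cap\widehat\D_i\big).
$$
A given pair $(j,\K_j)$ arises from at most $4s^2$ pairs $(i,\K)$, since $m_j$ leaves at most $2s$ choices for $m$. As $16s^{-7}\le1/2$, summing proves the lemma.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main} for $s\ge3$]
Put $\xi=\sum_i\mu(\widehat\C_i\setminus\G_i)$. Since $\G_i\subset\widehat\D_i$, Lemma \ref{lem:local} gives
\begin{equation}\label{eq:final}
\Delta\ge\beta(\C)+\xi/2 .
\end{equation}
The families $\{[k]\},\widehat\C_1,\dots,\widehat\C_s$ are cross-union, so $\Delta-\mu_0\le\beta(\C)$ by optimality. Hence $\xi\le2\mu_0=\delta\omega$.

In models (I) and (III) we claim that $|\G_0|=1$. Otherwise $[k-1]\cup\{k+1\}\in\G_0$. Partition $T\setminus\{k+1\}$ at random into sets with $\|A_i\|=t_i$, placing $n$ in $A_1$ in model (III). One of these sets has size $\tau-1<k$. Complete them to $k$-sets $F_i$ by random elements of $[k]$, making sure that this one receives $k$. Each $F_i$ is uniform on a subfamily of $\widehat\C_i$ of measure at least $k^{-O(1)}\omega$. So all $F_i\in\G_i$ with probability $1-\delta$, and $[n]$ is covered, a contradiction.

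In model (II) we claim that $\G_0\subset\binom{[k+1]}k$. Otherwise $[k-1]\cup\{k+2\}\in\G_0$. Partition $[n]\setminus[k+2]$ at random into $s$ sets of size $\tau-1$. Complete them by random elements of $[k+1]$, subject to $k\in F_1$ and $k+1\in F_2$. This gives the same contradiction.

By \eqref{eq:final}, $M(n,k,s)$ is at most the total size in Example \ref{ex:1} or Example \ref{ex:2}. This completes the proofs of Theorems \ref{th:main} and \ref{th:unif}.
\end{proof}

\section{When does the arithmetic mean behave?}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{th:main}, \eqref{eq:star} holds if and only if $\beta-b/\binom nk\ge c/n$. Let $\ell=x\sqrt k$ with $x$ bounded. Then $\lambda-y_0=\ell(s-1)/s^2+O(1)$, and the variance of $|F\cap[k]|$ is asymptotic to $k(s-1)^2/s^3$. By the central limit theorem $\beta=s\Phi(-x/\sqrt s)+o(1)$. Moreover $c/n\to1/s$ and $b/\binom nk\to0$. If $x$ exceeds a large constant, \eqref{eq:tails} gives $\beta\le se^{-x^2/(8s)}<c/n$ for all $\ell<k$.
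\end{proof}

\begin{proof}[Proof of Theorem \ref{th:s0}]
Let $\ell\to\infty$ and put $\Lambda=\ell/s$. By Theorem \ref{th:CKLT} we may assume $s<4\ell$. For given $s$ and $\ell$ write $R(c)=nw_0$, evaluated at $k=\ell+c$. We have
$$
\log w_0=\sum_{i=0}^{k-1}\log\Big(1-\frac1{s+(\ell-i)/k}\Big).
$$
For $\Lambda\le3\log\ell$ and $c\le2s$ this is $-k/s+o(1)$, so $R(c)=\Theta(s\ell e^{-\Lambda})$. Increasing $k$ by one changes each term by $O(1/(s^2k))$ and adds a new term $-1/s+O(1/s^2)$. Thus
\begin{equation}\label{eq:step}
\log R(c+1)-\log R(c)=-(1+o(1))/s\qquad\text{if }s\to\infty\text{ and }s=o(\ell).
\end{equation}

Inequality \eqref{eq:s0} says precisely that Example \ref{ex:1} with $c=s-1$ violates \eqref{eq:star}. By the estimate for $R$, the largest such $s$ is $(1+o(1))\ell/(2\log\ell)$. Now let $s$ be larger than this value. Then $R(s-1)\ge(s-1)/s$, and so $se^{-\Lambda}=\Omega(1/\ell)$. We must prove \eqref{eq:star} for every $c\ge1$. By \eqref{eq:unif} it is sufficient that $\beta\ge2c/n$.

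\smallskip
(a) $c\ge2s-1$. Let $q=\lfloor(c+1)/s\rfloor\ge2$ and $0\le i\le\min\{2,q-1\}$. A random $k$-set meets $[\ell]$ in exactly $i$ elements with probability at least
$$
\binom\ell i\frac{(k)_i}{(n)_i}\Big(1-\frac1s\Big)^\ell=\Omega(\Lambda^ie^{-\Lambda}).
$$
Given this, the size of its intersection with $[k]\setminus[\ell]$ is hypergeometric with mean below $q+1$. So it is at most $q+1$ with probability at least $1/2$. The ratio of its probabilities at $y$ and $y-1$ is at most $c/(y(s-2))\le8$ for $y\ge q-i$. Hence it is at most $q-1-i$ with probability $\Omega(1)$. It follows that
$$
\beta\ge sW(q-1)=\Omega(s\Lambda^ie^{-\Lambda}).
$$
If $\Lambda<\log\ell$, take $i=0$ and use $c/n<1/s$. If $\Lambda\ge\log\ell$ and $q=2$, take $i=1$ and use $c/n\le3/\ell$. If $\Lambda\ge\log\ell$ and $q\ge3$, take $i=2$ and use $c/n<\Lambda/\ell$. In each case $\beta n/c\to\infty$.

\smallskip
(b) $c\le2s-2$ and $\Lambda<\log\ell$. Here $\beta n/c\ge R(c)\to\infty$.

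\smallskip
(c) $c\le2s-2$ and $\Lambda\ge\log\ell$. Now $k\sim\ell$ and \eqref{eq:step} applies. If $c=s-1$, we are done by the exact part of Theorem \ref{th:unif}. Otherwise $d\ge1$. Should \eqref{eq:star} fail, Proposition \ref{prop:fine} and Lemma \ref{lem:small} would give $n(\beta-o(d\omega))<c$. Let us refute this.

If $c=s-1-j$ with $j\ge1$, then $\beta=(c+1)w_0$ and $d\le2j(c+1)/s$. By \eqref{eq:step},
$$
n\big(\beta-o(d\omega)\big)\ge(c+1)\Big(1-o\Big(\frac js\Big)\Big)\Big(1+\frac j{2s}\Big)\frac{s-1}s\ge(c+1)\frac{s-1}s\ge c .
$$
If $c=s-1+f$ with $1\le f<s$, then $\beta=sw_0+fw_1$, where $\omega=w_1\ge\lambda w_0$ and $\lambda\to\infty$. By \eqref{eq:step},
$$
n\big(\beta-o(d\omega)\big)\ge(s-1)e^{-2f/s}\Big(1+\frac{f\lambda}{2s}\Big)\ge(s-1)\Big(1+\frac{2f}s\Big)\ge c .\qedhere
$$
\end{proof}

\section{Concluding remarks}

All our results need $k$ to be large, and we have not tried to compute $k_0(s)$. When $s$ grows with $k$ we fall short of a full solution: the exact value is obtained only under the extra conditions of Theorem \ref{th:unif}, or when \eqref{eq:unif} already yields \eqref{eq:star}. The main obstacle is that \eqref{eq:reg} says nothing once $d$ is large. We expect the answer to remain the same.

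\begin{conjecture}
The constant $k_0(s)$ in Theorem \ref{th:main} can be chosen independently of $s$.
\end{conjecture}

Let us also note that the optimal families need not be unique. When $s\mid c$, model (III) has the same total size as Example \ref{ex:1}.

\end{document}
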